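# A wall-crossing formula for Gromov-Witten invariants into a singular git quotient

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a genus zero wall-crossing formula for flips, flops and contractions with singular target. The exceptional locus is an arbitrary Fano manifold $V$, and the target has singularities modelled on the cone over $V$. Examples include variations of git quotient for $GL_s$ in which one chamber has strictly semistable points. We construct the state space and $I$-function of the singular side from the de Rham cohomology of the quantum connection of $V$. As an application, we determine when all solutions of the quantum differential equation of such a flop are regular in the singular chamber. This happens exactly when quantum multiplication by $c_1(V)$ is invertible.

**Contents.** 1. Introduction. 2. The state space of the singular quotient. 3. Wall-crossing for Gromov-Witten invariants. 4. Crepant transformations.

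## 1. Introduction

### 1.1. Kalkman's formula and singular quotients

Kalkman's formula compares intersection numbers on two git quotients of a smooth variety. González and Woodward [GW] quantize it and deduce a version of the crepant transformation conjecture. They assume stable=semistable in both chambers. The later theorems of Coates-Iritani-Jiang [CIJ], Iritani [I] and Gu-Yu-Yu [GYY] also require both sides to be smooth, at least as stacks.

For non-abelian groups this assumption can fail on a whole chamber. Let $GL_s$ act on
$$\operatorname{Hom}(\mathbb C^s,\mathbb C^N)\oplus \det{}^{\oplus M},\qquad 2\le s\le N-2. \tag{1}$$
One quotient is the total space of $\mathcal O(-1)^{\oplus M}$ over the Grassmannian $\operatorname{Gr}(s,N)$. The other is a bundle over $\mathbb P^{M-1}$ whose fiber is the Plücker cone. Its vertices have stabilizer $SL_s$, and the usual construction of Gromov-Witten invariants does not apply.

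We treat the following more general situation. Throughout, $H(\cdot)$ denotes even cohomology with complex coefficients, graded by complex degree, and $b(\cdot)$ is its dimension.

Let $V$ be a Fano manifold of dimension $m\ge1$, and let $L$ be an ample line bundle with
$$c_1(V)=aL,\qquad a\in\mathbb Q,\quad a>1.$$
Let $X$ be a smooth projective variety of dimension $n=m+M$, where $1\le M\le a$. Suppose that $i:V\to X$ is an embedding such that

1. the normal bundle is $\nu=(L^{-1})^{\oplus M}$;
2. $V$ is the exceptional locus of a birational morphism from $X$ to a projective variety, and is mapped to a point;
3. $i^*:H(X)\to H(V)$ is surjective, or equivalently, $i_*$ is injective.

The projective completion of $\nu$ is an example. Fix $\mathcal L\in H^2(X)$ restricting to $L$.

The blow-up $\pi:\tilde X\to X$ of $V$ has exceptional divisor $E=V\times\mathbb P^{M-1}$. Contracting $E$ to $\mathbb P^{M-1}$ gives a complex space $X_+$, which is singular unless $(V,L)=(\mathbb P^m,\mathcal O(1))$. The transformation $X\dashrightarrow X_+$ is crepant exactly when $M=a$. The transform $\mathcal L_+$ of $\mathcal L$ pulls back to $\pi^*\mathcal L+E$. Expanding its top power gives the classical wall-crossing formula
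$$\int_{X_+}\mathcal L_+^n-\int_X\mathcal L^n=(-1)^{M-1}\int_VL^m. \tag{2}$$

### 1.2. The quantum connection and the state space

Let $\star$ be the small quantum product on $H(V)[Q]$, with a curve class $\beta$ weighted by $Q^{L\cdot\beta}$. The quantum connection of $V$ is the operator
$$\theta=Q\frac{d}{dQ}+L\star .$$
Let $r$ be the number of non-zero eigenvalues of $c_1(V)\star$ at $Q=1$, counted with multiplicity.

**Definition 1.1** (State space). Let
$$\mathcal A=\{(\alpha,f)\in H(X)\oplus H(V)[Q]\ :\ i^*\alpha=f(0)\},\qquad \theta(\alpha,f)=(\mathcal L\alpha,\theta f).$$
Define
$$\rho:H(V)[Q]\to\mathcal A,\qquad \rho(f)=\big(i_*f(0),\,(-\theta)^Mf\big).$$
This map lands in $\mathcal A$ because $i^*i_*=(-L)^M$, and it commutes with $\theta$. The *state space* of $X_+$ is
$$H_+=\operatorname{coker}\rho .$$
We write $\mathbf 1$, $\mathbf p$ and $[Q^k]$ for the classes of $(1,1)$, $([\mathrm{pt}],0)$ and $(0,Q^k)$.

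The operator $\theta$ is nilpotent on $H_+$ (Lemma 2.1), and plays the role of cup product with $\mathcal L_+$.

On the smooth side we use the Gromov-Witten invariants of the contracted curve classes. For $\alpha\in H(X)$ put
$$S_X(\alpha)=q^{\mathcal L}\Big(\alpha+\sum_{\beta\ne0\text{ contracted}}q^{\mathcal L\cdot\beta}\,\operatorname{ev}_{2,*}\frac{\operatorname{ev}_1^*\alpha}{1-\psi_2}\Big).$$
The push-forward uses the virtual class of $\overline{\mathcal M}_{0,2}(X,\beta)$. This is the fundamental solution with the usual parameter $z$ set to $1$, and $J_X=S_X(1)$ is the *extremal $J$-function*.

Write $y=q^{-1}$ and $\ell=\log q$. On series in these variables, $\theta$ denotes $q\,d/dq$. The chamber of $X$ is at $q=0$, and that of $X_+$ is at $y=0$.

### 1.3. Quantum Kalkman formula for the singular quotient

In Section 3 we define a $\mathbb C[y]$-module $\mathcal M$ of $H(X)$-valued series. It is stable under $\theta$ and contains $J_X$ and $[\mathrm{pt}]$. For $M<a$, inverting $y$ gives exactly the $\mathbb C[q,q^{-1}]$-span of the series $S_X(\alpha)$. Thus $\mathcal M$ extends the extremal quantum connection of $X$ over the singular chamber.

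A *regular solution* is a $\mathbb C[y]$-linear map $\mathcal M\to\mathbb C[\ell][[y]]$ that commutes with $\theta$.

**Theorem 1.2** (Wall-crossing into the singular chamber).

(a) *There is a $\mathbb C[y]$-linear map $\kappa_+:\mathcal M\to H_+[\ell][[y]]$, commuting with $\theta$, such that $\kappa_+([\mathrm{pt}])=\mathbf p$ and*
$$\kappa_+(J_X)=I_+:=e^{\ell\theta}\Big(\mathbf 1+\sum_{k\ge1}y^k\prod_{j=1}^k(j-\theta)^{-M}\,[Q^k]\Big). \tag{3}$$
*Inside the formula, $\theta$ is the nilpotent operator on $H_+$. In particular, $I_+$ satisfies every linear differential equation with polynomial coefficients that $J_X$ satisfies.*

(b) *Every regular solution equals $\varphi\circ\kappa_+$ for a unique $\varphi\in H_+^\vee$.*

(c) *The state space has dimension*
$$\dim H_+=b(X)-b(V)+\frac{Mr}{a}.$$

(d) *The class $\mathbf p$ is non-zero, and*
$$\theta^n\mathbf 1=\Big(\int_{X_+}\mathcal L_+^n\Big)\,\mathbf p,\qquad\theta^{n+1}\mathbf 1=0 .$$

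By (d), the coefficient of $y^0\ell^n$ in $I_+$ recovers the intersection number (2) on the singular quotient.

**Example 1.3** (Standard flips). Let $(V,L)=(\mathbb P^m,\mathcal O(1))$. Then $r=a=m+1$, so $\dim H_+=b(X_+)$. From $\theta^{m+1}1=Q$ we obtain
$$[Q^k]=\prod_{j=1}^{k-1}(\theta-j)^{m+1}[Q].$$
Hence (3) has the familiar hypergeometric coefficients of the flipped variety.

**Example 1.4** (An orbifold point). Let $(V,L)=(\mathbb P^2,\mathcal O(2))$ and $M=1$. Then $X_+$ has a point of type $\frac12(1,1,1)$. Here $r=3$ and $a=3/2$, so $\dim H_+=b(X_+)+1$. This is the dimension of the even cohomology together with the twisted sector.

**Example 1.5** (Strictly semistable points). In (1) we have $V=\operatorname{Gr}(s,N)$ and $a=N$. Assume $M\le N$. The eigenvalues of $L\star$ are the sums of $s$ distinct roots of $x^N=(-1)^{s-1}$. So $r/a$ is the number of $s$-element sets of $N$-th roots of unity with non-zero sum, modulo rotation. This is the Witten index of the $SU(s)$ gauge theory with $N$ flavors found by Hori and Tong [HT]. By (c), each class on the singular locus $\mathbb P^{M-1}$ contributes this many states.

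Our second result concerns the crepant case.

**Theorem 1.6** (Crepant transformation to a singular quotient). *Suppose that $M=a$, and put*
$$\Delta(y)=\det\big((-L\star|_{Q=1})^a-y\big).$$

(a) *The module $\mathcal M$ defines an algebraic connection of rank $b(X)$, non-singular wherever $y\ne0,\infty$ and $\Delta(y)\ne0$. The series $J_X$ converges for small $|q|$.*

(b) *The regular solutions form a space of dimension $b(X)-(b(V)-r)$. They therefore give a full system of solutions if and only if $c_1(V)\star$ is invertible.*

(c) *Suppose that $c_1(V)\star$ is invertible. Then $I_+$ converges for small $|y|$. Each path from $q=0$ to $y=0$ avoiding the zeros of $\Delta$ determines an isomorphism $U:H_+\to H(X)$ such that $J_X$ continues analytically to $U(I_+)$.*

For example, take $s=2$ and $M=N$ in (1). If $N$ is odd, part (c) applies, although the second quotient is singular. If $N$ is even, the regular solutions fall short of a full system by $N/2$.

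**Remark 1.7.**

1. For $V=\mathbb P^m$, much more is known, through the work of Lee-Lin-Wang [LLW], Shen-Shoemaker [SS] and Gu-Yu-Yu [GYY]. Acosta-Shoemaker [AS] study non-crepant toric wall-crossings by expansion at $q=\infty$.

2. The idea of relating a line bundle to its base by a Fourier-Laplace transform is not new. See Iritani-Mann-Mignon [IMM] for the canonical bundle, and Pomerleano-Seidel [PS] for divisor complements. The latter suggested the module $\mathcal M$. The role of the zero eigenvalue parallels that of residual categories in Kuznetsov-Smirnov [KS].

3. These results fall short of a wall-crossing formula for arbitrary singular quotients. They concern genus zero, contracted curve classes, and a smooth exceptional locus. The larger goal is to prove Theorem 1.2(d) over the full Novikov ring for every step of the minimal model program, with a view to the symplectic invariance of Kodaira dimension. That goal is not reached here.

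## 2. The state space of the singular quotient

### 2.1. The dimension formula

**Lemma 2.1.** *The operator $\theta$ is nilpotent on $H_+$.*

*Proof.* Modulo the image of $\rho$,
$$(-\theta)^M(\alpha,f)\equiv\big((-\mathcal L)^M\alpha-i_*f(0),\,0\big).$$
On pairs with second entry zero, $\theta$ acts by the nilpotent operator $\mathcal L$. ∎

We use two known results.

* *The index formula* [K, Theorem 2.9.9]. For an algebraic connection on $\mathbb C^\times$, the de Rham cohomology is finite-dimensional. The difference $\dim H^1-\dim H^0$ is the sum of the irregularities at $0$ and $\infty$.
* *Exponential type* (Chen [C]; earlier [PS] when there is a smooth anticanonical divisor). Weight $\beta$ by $u^{c_1(V)\cdot\beta}$. At $u=\infty$, the connection $u\,d/du+c_1(V)\star$ is formally a direct sum of regular singular connections twisted by $e^{\lambda u}$. Up to a common sign, the $\lambda$ are the eigenvalues of $c_1(V)\star$ at $u=1$, and the ranks are their multiplicities.

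**Lemma 2.2.** *On $QH(V)[Q]$, the operator $\theta$ is injective and its cokernel has dimension $r/a$.*

*Proof.* The connection in the variable $u$ has irregularity $r$ at infinity. On a common cover with $Q=u^a$ it agrees with $\theta$. Irregularity multiplies by the degree of a cover, so $\theta$ has irregularity $r/a$ at $Q=\infty$. It is regular singular at $Q=0$. Therefore
$$\dim\operatorname{coker}\theta-\dim\ker\theta=r/a\quad\text{on }H(V)[Q,Q^{-1}].$$

The operator $\theta$ preserves the filtration by powers of $Q$. It acts on the $k$-th graded piece by $k+L$, which is invertible for $k\ne0$. Consequently $\theta$ is bijective on $H(V)[Q,Q^{-1}]/H(V)[Q]$ and injective on $QH(V)[Q]$. It has index zero on the finite-dimensional piece $k=0$. The lemma follows by additivity of the index. ∎

*Proof of Theorem 1.2(c).* The map $\rho$ is a morphism from the first of the exact sequences
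$$0\to QH(V)[Q]\to H(V)[Q]\to H(V)\to0,$$
$$0\to QH(V)[Q]\to\mathcal A\to H(X)\to0 \tag{4}$$
to the second. It induces $(-\theta)^M$ on the left and $i_*$ on the right. Both maps are injective. Their cokernels have dimensions $Mr/a$ and $b(X)-b(V)$, and the snake lemma gives the formula. ∎

**Remark 2.3.** Suppose that $X$ and $V$ have no odd cohomology. The divisor $E$ has log discrepancy $a$ over $X_+$. So Batyrev's stringy Euler number [B] of $X_+$ is
$$b(X)-b(V)+M\,b(V)/a.$$
Thus $\dim H_+$ is at most the stringy Euler number, with equality exactly when $c_1(V)\star$ is invertible.

### 2.2. The point class

Define $S_V$ as $S_X$ was defined, using all curve classes of $V$ and the variable $Q$. Extend it $\mathbb C[Q]$-linearly, and write
$$S_Vf=\sum_{k\ge0}Q^{L+k}(Sf)_k,\qquad f\in H(V)[Q].$$
The map $S_V$ is injective. It satisfies
$$(Sf)_0=f(0),\qquad (S(Qf))_k=(Sf)_{k-1},\qquad (S\theta f)_k=(L+k)(Sf)_k, \tag{5}$$
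where the last identity is the quantum differential equation. With $z$ restored, we also have the unitarity relation [G]
$$\int_V S_V(z)f\cup S_V(-z)g=\int_Vf\cup g. \tag{6}$$

The next lemma is where the existence of rational curves on $V$ is used.

**Lemma 2.4.** *No $f\in H(V)[Q]$ satisfies $S_Vf=[\mathrm{pt}]$.*

*Proof.* Put $p_\beta=\langle[\mathrm{pt}]\psi^{c_1(V)\cdot\beta-2}\rangle_{0,1,\beta}$. If such an $f$ existed, then (6) with $g=1$ and $z=1$ would give
$$\int_Vf=1+\sum_\beta(-1)^{c_1(V)\cdot\beta}\,p_\beta\,Q^{L\cdot\beta}.$$
The left side is a polynomial.

On a Fano manifold every $p_\beta$ is non-negative. Moreover $p_\beta>0$ if $\beta$ is represented by a free rational curve that is birational onto its image [W, Theorem 1.3]. The sign in the sum depends only on $L\cdot\beta$, so no cancellation occurs.

Suppose that $m\ge2$. Since $V$ is rationally connected, there are such curves through any number of general points [KMM]. Their degrees are unbounded, because curves of bounded degree form a family of bounded dimension. If $V=\mathbb P^1$, then $p_d=(d!)^{-2}$ for all $d$. In both cases the right side is not a polynomial, a contradiction. ∎

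*Proof of Theorem 1.2(d).* Suppose that $([\mathrm{pt}],0)=\rho(f)$. Since $i_*$ is injective, $f(0)$ is the point class of $V$. Since $\theta^Mf=0$, equation (5) gives $(Sf)_k=0$ for every $k\ge1$. This contradicts Lemma 2.4, so $\mathbf p\ne0$.

Next take $f=\theta^m1$, so that $f(0)=L^m$. The vanishing of $\rho(f)$ in $H_+$ says that
$$(0,\theta^n1)\equiv(-1)^{M-1}\Big(\int_VL^m\Big)\mathbf p .$$
Therefore
$$\theta^n\mathbf 1\equiv(\mathcal L^n,\theta^n1)\equiv\Big(\int_X\mathcal L^n+(-1)^{M-1}\int_VL^m\Big)\mathbf p .$$
Now apply (2), and note that $\theta\mathbf p=0$. ∎

## 3. Wall-crossing for Gromov-Witten invariants

### 3.1. Construction of the extension

For $(\alpha,f)\in\mathcal A$ define
$$\Phi(\alpha,f)=q^{\mathcal L}\Big(\alpha+\sum_{k\ge1}q^k\,i_*\Big[(Sf)_k\prod_{j=1}^{k-1}(-L-j)^M\Big]\Big).$$
Let $\mathcal M\subset q^{\mathcal L}H(X)((q))$ be the $\mathbb C[y]$-span of $\Phi(\mathcal A)$. Write $\sigma(\alpha)=(\alpha,i^*\alpha)$, so that
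$$\mathcal A=\sigma(H(X))\oplus QH(V)[Q].$$

**Lemma 3.1** (Presentation of $\mathcal M$). *The map $\Phi$ commutes with $\theta$, and*
$$y\,\Phi(0,Qf)=\Phi(\rho f),\qquad f\in H(V)[Q]. \tag{7}$$
*These relations present $\mathcal M$ as a quotient of $\mathbb C[y]\otimes\mathcal A$. In particular, $\mathcal M/y\mathcal M=H_+$.*

*Proof.* The first claim follows from (5) and the projection formula. By (5), the coefficient of $q^{\mathcal L+k}$ on either side of (7) is
$$i_*\Big[(Sf)_k\prod_{j=1}^{k}(-L-j)^M\Big],\qquad k\ge0 .$$

Using these relations, any element of $\mathbb C[y]\otimes\mathcal A$ can be brought to the form
$$(\alpha,f)+\sum_{j\ge1}y^j\sigma(\alpha_j).$$
Suppose that its image in $\mathcal M$ is zero. Looking successively at the lowest power of $q$ shows that all $\alpha_j$ vanish, and then that $\alpha=0$. Hence $f(0)=0$. The map $i_*$ is injective and each $-L-j$ with $j\ge1$ is invertible, so every $(Sf)_k$ vanishes. Thus $f=0$, and there are no further relations. ∎

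### 3.2. Comparison with the fundamental solution

We use the mirror theorem for twisted invariants of Coates-Givental [CG], in the form given in [CCIT, Theorem 4.6]. Let $\lambda$ be the equivariant parameter for the scalar action on $\nu$. Twist the theory of $V$ by the inverse equivariant Euler class of $\nu$. In the big $J$-function of $V$, multiply each term with $L\cdot\beta=k$ by
$$\prod_{j=0}^{k-1}(\lambda-L-jz)^M.$$
The theorem states that the resulting family $I(t)$, in Givental's normalization, lies on the Lagrangian cone of the twisted theory.

**Proposition 3.2.** *There is $B\in\operatorname{End}(H(X))[[q]]$, with $B\equiv1 \pmod q$ and $B(1)=1$, such that*
$$\Phi(\sigma\alpha)=S_X(B\alpha).$$
*In particular $J_X=\Phi(1,1)$. If $M<a$, then $\mathcal M[y^{-1}]$ is the $\mathbb C[q,q^{-1}]$-span of $S_X(H(X))$.*

*Proof.* Restore $z$, and set $\deg z=\deg\lambda=1$ and $\deg q=a-M$. Put $e=(\lambda-L)^M$. We omit the common prefactor $q^{L/z}$.

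The twisted fundamental solution is $\gamma\mapsto\gamma+eR(\gamma)$, where
$$R(\gamma)=\sum_{\beta\ne0}q^{L\cdot\beta}\operatorname{ev}_{2,*}\frac{\operatorname{ev}_1^*\gamma\cup \operatorname{Eul}_\lambda(\mathrm{Ob})}{z-\psi_2}.$$
Here $\mathrm{Ob}$ is the bundle whose fiber at a stable map $w:C\to V$ is $H^1(C,w^*\nu)$.

Each term of $I(0)$ with $k\ge1$ is homogeneous of degree zero and divisible by $e$. So the powers of $z$ occurring in it are at most $-M-(a-M)k$. This bound is at most $-2$: either $M\ge2$, or $M=1$ and $(a-1)k=c_1(X)\cdot\beta$ is a positive integer. Hence $I(0)$ is the twisted $J$-function at the origin.

The derivative of $I$ at the origin in a direction $\gamma\in H(V)$ is $\gamma+eG(\gamma)$, where
$$G(\gamma)=\sum_{k\ge1}q^k(S\gamma)_k\prod_{j=1}^{k-1}(\lambda-L-jz)^M .$$
This derivative lies in the tangent space to the cone at $I(0)$. That tangent space is the image, under the twisted fundamental solution, of the series whose $q$-coefficients are polynomial in $z$. Since $e$ is invertible once $\lambda$ is inverted, there is $\eta(\gamma)\in qH(V)[z,\lambda^{\pm1}][[q]]$ with
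$$G(\gamma)=\eta(\gamma)+R\big(\gamma+e\,\eta(\gamma)\big). \tag{8}$$
Taking non-negative powers of $z$ in (8) determines $\eta$ recursively in $q$. The recursion shows that $\eta(\gamma)$ is polynomial in $\lambda$ at each order. It also shows that $\eta(\gamma)$ is homogeneous of degree $\deg\gamma-M$. In particular $\eta(1)=0$.

Now set $\lambda=0$. Non-constant stable maps to $X$ of contracted class are stable maps to $V$. The two virtual classes differ by the factor $\operatorname{Eul}(\mathrm{Ob})$. Hence
$$S_X(\alpha')=q^{\mathcal L}\big(\alpha'+i_*R(i^*\alpha')\big)$$
at $z=1$. Define $B\alpha=\alpha+i_*\eta(i^*\alpha)$. Since $i^*i_*=e$, pushing (8) forward gives $\Phi(\sigma\alpha)=S_X(B\alpha)$.

Suppose that $M<a$. By homogeneity, $B$ is polynomial in $q$ and has determinant $1$. So $\Phi(\sigma H(X))$ and $S_X(H(X))$ span the same $\mathbb C[q,q^{-1}]$-module $\mathcal N$. This module is stable under $\theta$ by the quantum differential equation. For $(\alpha,f)\in\mathcal A$, relation (7) reads
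$$\Phi(0,Qf)=q\Big((-\theta)^M\Phi(\alpha,f)+\Phi\,\sigma\big(i_*f(0)-(-\mathcal L)^M\alpha\big)\Big).$$
Induction on the degree in $Q$ now gives $\Phi(\mathcal A)\subset\mathcal N$. ∎

### 3.3. The wall-crossing formula

*Proof of Theorem 1.2(a) and (b).* By Lemma 2.1, the operator $j-\theta$ is invertible on $H_+$ for $j\ge1$. Put
$$c_k=\prod_{j=1}^k(j-\theta)^{-M},$$
and define
$$\kappa_+\Phi(\alpha,f)=e^{\ell\theta}\Big([(\alpha,f)]+\sum_{k\ge1}y^kc_k\,[(0,Q^kf)]\Big),$$
where brackets denote classes in $H_+$.

Differentiating $y^ke^{\ell\theta}$ by $q\,d/dq$ multiplies it by $\theta-k$. On the other hand,
$$Q^k\theta f=(\theta-k)Q^kf. \tag{9}$$
So the formula commutes with $\theta$.

Next we check the relations (7). The class of $\rho f$ in $H_+$ is zero. By (9),
$$\kappa_+\Phi(\rho f)=e^{\ell\theta}\sum_{k\ge1}y^kc_k(k-\theta)^M[(0,Q^kf)]=e^{\ell\theta}\sum_{k\ge1}y^kc_{k-1}[(0,Q^kf)].$$
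The last expression is $y\,\kappa_+\Phi(0,Qf)$. By Lemma 3.1, $\kappa_+$ therefore extends to a $\mathbb C[y]$-linear map on $\mathcal M$. Its values at $J_X=\Phi(1,1)$ and $[\mathrm{pt}]=\Phi([\mathrm{pt}],0)$ are as stated. This proves (a).

Let $Z$ be a regular solution. Modulo $y$, it is a map $H_+\to\mathbb C[\ell]$ that carries $\theta$ to $d/d\ell$. By Taylor's formula, it equals $\varphi\circ e^{\ell\theta}$ for a unique $\varphi\in H_+^\vee$.

Suppose that $Z-\varphi\circ\kappa_+$ is non-zero. Let $y^k$ be the lowest power occurring in its values, so that $k\ge1$. The coefficient of $y^k$ vanishes on $y\mathcal M$. It therefore defines a non-zero map $H_+\to\mathbb C[\ell]$ that carries the nilpotent operator $\theta$ to the injective operator $d/d\ell-k$. This is impossible, and (b) follows. ∎

## 4. Crepant transformations

From now on $M=a$.

### 4.1. The discriminant

Let $\mathcal R=\mathbb C[y,\Delta^{-1}]$.

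**Lemma 4.1.** *The module $\mathcal R\otimes_{\mathbb C[y]}\mathcal M$ is free of rank $b(X)$.*

*Proof.* By Lemma 3.1, this module is the cokernel of
$$f\mapsto\rho f-y\,(0,Qf).$$
After tensoring with $\mathcal R$, this map is a morphism between the two sequences (4). It induces $i_*$ on the right and
$$T=(-\theta)^a-yQ$$
on the left.

Grade $H(V)[Q]$ by setting $\deg Q=a$. Then $L\star$ has degree $1$ and $Q\,d/dQ$ has degree $0$. So $T$ raises degree by at most $a$, with leading part
$$T_0=(-L\star)^a-yQ .$$
Setting $Q=1$ embeds the degree $d$ part of $QH(V)[Q]$ in the sum of the pieces of $H(V)$ of degree congruent to $d$ modulo $a$. For large $d$ this embedding is an isomorphism. It identifies $T_0$ with a block of $(-L\star|_{Q=1})^a-y$, which is invertible over $\mathcal R$.

Thus $T_0$ is injective, and it is surjective in large degrees. It follows that $T$ is injective and has finitely generated cokernel. The rank of this cokernel is the sum of the dimensions of $a$ consecutive graded pieces of large degree, which is $b(V)$.

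Hence $\mathcal R\otimes\mathcal M$ is finitely generated of rank $b(V)+(b(X)-b(V))=b(X)$. It is torsion-free, since it lies in a vector space over $\mathbb C((q))$. As $\mathcal R$ is a principal ideal domain, it is free. ∎

### 4.2. Proof of Theorem 1.6

The free module of Lemma 4.1 is stable under $\theta=-y\,d/dy$. It therefore defines a connection that is non-singular wherever $y\ne0,\infty$ and $\Delta(y)\ne0$.

The coordinates on $H(X)$ give $b(X)$ independent formal solutions at $q=0$, with values in $\mathbb C((q))[\ell]$. So $q=0$ is a regular singular point, and these solutions converge. In particular $J_X$ converges. This proves (a).

Part (b) is Theorem 1.2(b) and (c) with $M=a$.

For (c), suppose that $c_1(V)\star$ is invertible. Then $\Delta(0)\ne0$, so Lemma 4.1 shows that the connection has at most a logarithmic pole at $y=0$. The regular solutions therefore converge, and so does $I_+$. By (b), they span all solutions near $y=0$.

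Continuation along the given path now identifies the solution space $H(X)^\vee$ at $q=0$ with the solution space $H_+^\vee$ at $y=0$. Let $U:H_+\to H(X)$ be the transpose of this identification. Each element of $\mathcal M$ continues to its image under $U\circ\kappa_+$. Applied to $J_X$, this gives $U(I_+)$. ∎
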